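\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\AN}{\mathbb{A}^n_\C}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Uniform Andr\'e--Oort bounds for sums of powers]{Sharp uniform Andr\'e--Oort bounds for sums of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 14G35}

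\begin{abstract}
Let $V \subset Y(1)^n$ be a hypersurface $a_1 x_1^m + \ldots + a_n x_n^m = b$ with coefficients in a field $F$. If $[F:\Q] \leq d$, we show that the discriminants of the isolated special points of $V$ satisfy $\abs{\Delta_i}^{1/2} \ll_\epsilon n^{3+\epsilon} d \log\log 16d$, effectively and uniformly in $m$. The dependence on $d$ is best possible, and the exponent of $n$ cannot be less than $2$. For arbitrary $F$, we prove that a coordinate of such a point has degree at most $\lfloor (n+1)^2/4 \rfloor$ over $F$ once $m$ and its discriminant are large. This bound is attained. For every $m$, it holds up to a factor $O((\log 2n)^2)$ for the coordinate of largest discriminant, if the conductor of that coordinate is bounded.
\end{abstract}

\maketitle

\section{Introduction}

According to the Andr\'e--Oort conjecture, a subvariety of a Shimura variety has only finitely many maximal special subvarieties. Pila \cite{Pila11} established this for $Y(1)^n \cong \AN$. Here the \textit{special points} are the tuples of \textit{singular moduli}, that is, of $j$-invariants of CM elliptic curves. The \textit{discriminant} $\Delta$ and the \textit{conductor} of a singular modulus are those of the endomorphism ring of the curve, and its degree over $\Q$ is the class number $\cl(\Delta)$. For $V \subset \AN$, let $V^\mathrm{sp}$ be the union of the special subvarieties of $V$ of positive dimension. We call the special points of $V \setminus V^\mathrm{sp}$ \textit{isolated}.

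This article concerns the hypersurfaces
\begin{equation}\label{eq:V}
V \colon \quad a_1 x_1^m + \ldots + a_n x_n^m = b, \qquad m, n \in \Z_{>0}.
\end{equation}
We say that $V$ is defined over $F \subset \C$ if $a_1, \ldots, a_n, b \in F$. Given a special point $(x_1, \ldots, x_n)$, we always write $\Delta_i$ for the discriminant of $x_i$. Fowler recently obtained the following bound, in which the heights of the coefficients do not appear.

\begin{thm}[{\cite[Theorem~1.2]{Fowler26b}}]\label{thm:Fowler}
If $V$ is defined over a number field of degree at most $d$, then its isolated special points satisfy
\[ \max_{1 \leq i \leq n} \abs{\Delta_i}^{1/2} \leq \exp(10^{33} 10^{13n} (d!)^{12} m^4). \]
\end{thm}

Our aim is to find out how large these discriminants can really be.

\subsection{Main results}

All implied constants are effective, and they are absolute unless a subscript says otherwise. Put
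\[ B(n) = 2 \max \{ \alpha \in \Z_{>0} : \varphi(\alpha) \leq 4n \} \ll n \log\log 16n, \]
and let $s_n(\Delta)$ be the largest divisor of the conductor of $\Delta$ which is at most $B(n)$. Thus $s_n(\Delta) = 1$ for fundamental discriminants, and $s_n(\Delta) > S$ for only a proportion $O(1/S)$ of all discriminants.

\begin{thm}\label{thm:main}
Let $V$ be as in \eqref{eq:V}, defined over a number field of degree at most $d$. Let $(x_1, \ldots, x_n)$ be an isolated special point of $V$, labelled so that $\abs{\Delta_1}$ is maximal. Then
\[ \abs{\Delta_1}^{1/2} \ll s_n(\Delta_1)\, n^2 d \log(2n \log 3d). \]
In particular, for every $\epsilon > 0$,
\[ \max_{1 \leq i \leq n} \abs{\Delta_i}^{1/2} \ll_\epsilon n^{3+\epsilon} d \log\log 16d. \]
\end{thm}

The same argument bounds the degree of $x_1$ over an arbitrary field of definition in terms of $n$ alone.

\begin{thm}\label{thm:degree}
Let $V$ be as in \eqref{eq:V}, defined over any subfield $F$ of $\C$. Let $(x_1, \ldots, x_n)$ be an isolated special point of $V$, labelled so that $\abs{\Delta_1}$ is maximal. Then
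\[ [F(x_1) : F] \ll s_n(\Delta_1)\, n^2 (\log 2n)^2. \]
\end{thm}

For each $n$ and all but finitely many $m$, we find the exact bound for large discriminants. It applies to every coordinate, whatever its conductor.

\begin{thm}\label{thm:exact}
Let $n \geq 1$ and $m \geq ((n+3)!)^2$. There is an effective constant $c(m,n)$ such that the following holds. Let $V$ be as in \eqref{eq:V}, defined over any subfield $F$ of $\C$, and let $(x_1, \ldots, x_n)$ be an isolated special point of $V$. Then, for each $i$, either $\abs{\Delta_i} \leq c(m,n)$ or
\[ [F(x_i) : F] \leq \left\lfloor \frac{(n+1)^2}{4} \right\rfloor. \]
In particular, if $[F:\Q] \leq d$ and $d \geq c(m,n)$, then $\cl(\Delta_i) \leq \lfloor (n+1)^2/4 \rfloor d$ for every $i$.
\end{thm}

These results should be compared with the following lower bounds.

\begin{thm}\label{thm:lower}
Let $m, n \in \Z_{>0}$.
\begin{enumerate}
\item There are hypersurfaces \eqref{eq:V}, defined over number fields $F$, with isolated special points for which $\Delta_1$ is fundamental, $\abs{\Delta_1}$ is maximal and arbitrarily large, and $[F(x_1):F] = \lfloor (n+1)^2/4 \rfloor$.
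\item For every $d \geq 2$, some hypersurface \eqref{eq:V} defined over a number field of degree at most $d$ has an isolated special point with
\[ \abs{\Delta_1}^{1/2} \gg n^2 d \log\log 16nd. \]
\end{enumerate}
\end{thm}

So, for each $n$, the best bound in Theorem~\ref{thm:Fowler} has order exactly $d \log\log d$ as $d \to \infty$, uniformly in $m$. The degree bound in Theorem~\ref{thm:exact} cannot be lowered for any $n$. For fundamental discriminants, Theorem~\ref{thm:degree} is optimal up to the factor $(\log 2n)^2$.

Two natural statements remain unproved. We expect that Theorem~\ref{thm:exact} holds for every $m \geq 1$. We also expect that Theorem~\ref{thm:lower}(2) gives the true order in $n$ and $d$ jointly. Theorem~\ref{thm:main} misses this by a factor $O(s_n(\Delta_1) \log 2n)$.

Since $F$ is arbitrary in Theorem~\ref{thm:degree}, roots of unity may be absorbed into the coefficients.

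\begin{cor}\label{cor:roots}
If $V$ is defined over an extension of $\Q^\mathrm{ab}$ of degree at most $d$, then its isolated special points satisfy $\max_i \abs{\Delta_i}^{1/2} \ll_\epsilon (n^3 d)^{1+\epsilon}$.
\end{cor}

This applies to the relations among $n$ singular moduli and $l$ roots of unity studied in \cite[Theorem~1.4]{Fowler26b}. The discriminant bound there is triply exponential in $n$ and depends on both $m$ and $l$.

\subsection{Previous results}

Bilu and K\"uhne \cite{BiluKuhne20} treated \eqref{eq:V} effectively for $m = 1$, and Binyamini \cite[Corollary~4]{Binyamini20} did so for all $m$. Both bounds depend on the heights of the coefficients. Fowler removed this dependence, first over $\Q$ under a restriction on the discriminants \cite{Fowler26a}, and then in general \cite{Fowler26b}. Whether the dependence on $m$ can be removed as well is asked in \cite[\S3.1]{Fowler26a}. For $(n,d) = (2,1)$ this was known from work of Riffaut and Luca \cite{Riffaut19, LucaRiffaut19}. For $(m,n) = (1,2)$, the conclusion of Theorem~\ref{thm:exact} follows, with an ineffective constant, from the theorem of Bilu, Luca, and Masser \cite{BiluLucaMasser17} on collinear special points.

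After \cite{Fowler26b} appeared, OpenAI proved that there are no Landau--Siegel zeros \cite{OpenAI26a} and that Dirichlet $L$-functions have a zero-free half-plane \cite{OpenAI26b}. Together with \cite[Theorem~1]{Binyamini20}, this makes uniform Andr\'e--Oort effective for all subvarieties of $\AN$. The resulting constant is not explicit, and it depends on the degree of the subvariety, hence on $m$.

We use both of these recent preprints, in the form stated in Theorem~\ref{thm:zeros}. The half-plane is needed only in Theorem~\ref{thm:lower}(2), and to replace $\log 2nd$ by $\log(2n\log 3d)$ in Theorem~\ref{thm:main}. Neither result is needed for Theorem~\ref{thm:exact} if $c(m,n)$ is allowed to be ineffective.

Our proof of Theorems~\ref{thm:main} and \ref{thm:degree} starts from Fowler's idea of bounding the coefficients by Cramer's rule and comparing them with a large conjugate of $x_1$; see also \cite{Kuhne13}. In place of the single dominant conjugate used in \cite{BiluKuhne20, Fowler26b}, we use a sifted family of conjugates which carries a substantial part of the height of $x_1$. For Theorem~\ref{thm:exact}, we follow \cite{BiluLucaMasser17} in applying Pila's theorem to determinantal varieties. The examples in Theorem~\ref{thm:lower} generalise a configuration found for $n = 3$ in \cite[Theorem~1.6(5)]{Fowler26a}.

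\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:large} contains the main estimate on conjugates, from which Theorems~\ref{thm:main} and \ref{thm:degree} and Corollary~\ref{cor:roots} are deduced in Section~\ref{sec:unif}. We prove Theorem~\ref{thm:exact} in Section~\ref{sec:exact} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heights}

We regard $\alg$ as a subfield of $\C$. Integrals $\int \cdots \, dg$ are taken over $\Gal(\alg/\Q)$ with its Haar probability measure. If $y$ is a non-zero algebraic integer, then its absolute logarithmic height and its norm give
\begin{equation}\label{eq:height}
h(y) = \int \log^+ \abs{gy} \, dg \quad \text{and} \quad \int \log \abs{gy} \, dg \geq 0.
\end{equation}

\subsection{Singular moduli}

\subsubsection{Basic properties}

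For a singular modulus $y$, write $\Delta_y$ for its discriminant, $K_y = \Q(\sqrt{\Delta_y})$, and $L_y = K_y(y)$. The following facts are in \cite{Cox22}. The ring class field $L_y$ is Galois over $\Q$. The group $\Gal(L_y/K_y)$ is the class group of $\Delta_y$, and it acts simply transitively on the conjugates of $y$. All other elements of $\Gal(L_y/\Q)$ have order $2$. The $2$-torsion of the class group has order $O_\epsilon(\abs{\Delta_y}^\epsilon)$.

Let $\chi_\Delta$ be the Kronecker symbol $(\Delta/\cdot)$. For $\Delta < -4$ and $r \in \Z_{>0}$,
\begin{equation}\label{eq:cnf}
\cl(\Delta) = \frac{\abs{\Delta}^{1/2}}{\pi} L(1, \chi_\Delta), \qquad \frac{\cl(r^2\Delta)}{\cl(\Delta)} = r \prod_{p \mid r} \Bigl(1 - \frac{\chi_\Delta(p)}{p}\Bigr).
\end{equation}
One always has $\cl(\Delta) \leq \abs{\Delta}^{2/3}$, see \cite[Proposition~2.3]{Fowler26b}. The next result is also well known.

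\begin{prop}\label{prop:intersect}
Let $x, y$ be singular moduli of conductors $f, f'$. If $K_x = K_y$, then $L_x \cap L_y$ is the ring class field of conductor $\gcd(f,f')$. If $K_x \neq K_y$, then $\Gal(L_x \cap L_y/\Q)$ has exponent at most $2$ and order $O_\epsilon(\abs{\Delta_x}^\epsilon)$.
\end{prop}

\begin{proof}
The ring class field of conductor $f$ of $K$ corresponds to the group of finite id\`eles $K^\times \hat{\mathcal{O}}_f^\times$, and $\hat{\mathcal{O}}_f^\times \hat{\mathcal{O}}_{f'}^\times = \hat{\mathcal{O}}_{\gcd(f,f')}^\times$. This gives the first claim.

Let $K_x \neq K_y$. An automorphism which is non-trivial on $K_x$ or on $K_y$ has order at most $2$ on $L_x \cap L_y$. The group $\Gal(\alg/K_x)$ is generated by such automorphisms and acts on $L_x$ through an abelian group. So the exponent is at most $2$. The order is then at most twice that of the $2$-torsion in the class group of $\Delta_x$.
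\end{proof}

\subsubsection{Class number bounds}

\begin{thm}[\cite{OpenAI26a, OpenAI26b}]\label{thm:zeros}
\leavevmode
\begin{enumerate}
\item Every zero $\beta \in (0,1)$ of the $L$-function of a primitive quadratic character of conductor $q$ satisfies $1 - \beta \gg 1/\log q$.
\item No Dirichlet $L$-function has a zero with real part greater than $11/12$.
\end{enumerate}
\end{thm}

Further proofs of part (1), with effective constants, are given in \cite[Corollary~2]{Granville26} and \cite[Theorem~1.1]{Guo26}.

\begin{prop}\label{prop:euler}
Let $\Delta < -4$ be a discriminant. Then
\begin{equation}\label{eq:euler}
\log L(1, \chi_\Delta) = \sum_{p \leq \abs{\Delta}} \frac{\chi_\Delta(p)}{p} + O(1)
\end{equation}
and
\begin{equation}\label{eq:short}
\sum_{u < p \leq v} \frac{\chi_\Delta(p)}{p} \ll 1 \qquad (\log \abs{\Delta} \leq u \leq v).
\end{equation}
\end{prop}

\begin{proof}
Theorem~\ref{thm:zeros}(1) and \cite[Theorem~11.4]{MontgomeryVaughan07} give $(L'/L)(\sigma, \chi_\Delta) \ll \log\abs{\Delta}$ for $1 \leq \sigma \leq 2$. Integrate from $1$ to $1 + 1/\log\abs{\Delta}$ and use the Euler product at the latter point to obtain \eqref{eq:euler}.

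By Theorem~\ref{thm:zeros}(2) and the explicit formula,
\[ \sum_{p \leq u} \chi_\Delta(p) \log p \ll u^{11/12} (\log \abs{u\Delta})^2. \]
Partial summation gives \eqref{eq:short} for $u \geq (\log\abs{\Delta})^{24}$. The remaining primes contribute $O(1)$ by Mertens' theorem.
\end{proof}

In particular, $\cl(\Delta) \gg \abs{\Delta}^{1/2}/\log\abs{\Delta}$. For $z \geq 2$, define
\[ \Pi_\Delta(z) = \exp\Biggl( \sum_{z < p \leq \abs{\Delta}} \frac{1 + \chi_\Delta(p)}{p} \Biggr) \geq 1. \]
By \eqref{eq:cnf} and \eqref{eq:euler},
\begin{equation}\label{eq:Pi}
\frac{\abs{\Delta}^{1/2}}{\cl(\Delta)} \Pi_\Delta(z) \gg \exp\Biggl( \sum_{p \leq \abs{\Delta}} \frac{1}{p} - \sum_{p \leq z} \frac{2}{p} \Biggr) \gg \frac{\log\abs{\Delta}}{(\log z)^2}.
\end{equation}

\subsubsection{Archimedean and height bounds}

The singular moduli $y$ of discriminant $\Delta$ correspond bijectively to the reduced primitive forms $(a,b,c)$ of discriminant $\Delta$, through $y = j(\tau)$ with $\tau = (-b + \sqrt{\Delta})/2a$. We call $\tau$ the \textit{reduced point} of $y$, and write
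\[ a(y) = a, \qquad t(y) = \im \tau = \frac{\abs{\Delta}^{1/2}}{2a(y)}. \]
The unique conjugate with $a(y) = 1$ is called \textit{dominant}. By \cite[Lemma~1]{BiluMasserZannier13},
\begin{equation}\label{eq:j}
\bigl\lvert \abs{y} - e^{2\pi t(y)} \bigr\rvert \leq 2079, \quad \text{so} \quad \log^+\abs{y} = 2\pi t(y) + O(1).
\end{equation}
An element of $\SL$ either preserves $\im \tau'$ or takes $\tau'$ to a point of imaginary part at most $1/\im \tau'$. Hence
\begin{equation}\label{eq:reduced}
\text{if } y = j(\tau') \text{ and } t(y) > 1/\im \tau', \text{ then } t(y) = \im \tau'.
\end{equation}
In that case $a(y)$ is the leading coefficient of the primitive quadratic polynomial with root $\tau'$. Note also that $t(j(\tau')) \geq \im \tau'$ always.

The link between the next bound and Landau--Siegel zeros is due to Granville and Stark \cite{GranvilleStark00}.

\begin{prop}\label{prop:height}
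Every singular modulus $y$ satisfies
\[ h(y) \ll \log\abs{\Delta_y} \quad \text{and} \quad \int t(gy) \, dg \ll \log\abs{\Delta_y}. \]
\end{prop}

\begin{proof}
The two bounds are equivalent by \eqref{eq:j}. Suppose that $\Delta_y = D < -4$ is fundamental. At most $(1 * \chi_D)(a)$ reduced forms have first coefficient $a$. So \eqref{eq:cnf} and \eqref{eq:euler} give
\[ \int t(gy) \, dg \ll \frac{1}{L(1,\chi_D)} \prod_{p \leq \abs{D}} \Bigl(1 - \frac{1}{p}\Bigr)^{-1} \Bigl(1 - \frac{\chi_D(p)}{p}\Bigr)^{-1} \ll \log\abs{D}. \]
A CM curve of conductor $f$ has an isogeny of degree $f$ to one of conductor $1$. The heights of the two $j$-invariants differ by at most $10 + 12 \log f$ by \cite[Theorem~1.1]{Pazuki19}, and the general case follows.
\end{proof}

\subsection{Special subvarieties}\label{sec:specials}

On a special subvariety of $\mathbb{A}^k_\C$, some coordinates are constant and equal to singular moduli. The others are divided into blocks. The coordinates in one block are parametrised by functions $j(\gamma\tau)$ with $\gamma \in \mathrm{GL}_2^+(\Q)$, and each block has its own variable $\tau \in \h$.

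\begin{thm}[{\cite{Pila11}, \cite[Theorem~1]{Binyamini20}}]\label{thm:AO}
Let $W \subset \mathbb{A}^k_\C$ be a hypersurface defined over $\Q$. The discriminants of the constant coordinates of its maximal special subvarieties are effectively bounded in terms of $k$ and $\deg W$.
\end{thm}

The bound in \cite{Binyamini20} also involves the discriminant of the possible Siegel--Tatuzawa exceptional field. This is effectively bounded by Theorem~\ref{thm:zeros}(1).

Now let $V$ be as in \eqref{eq:V}. If a special point of $V$ is isolated, then
\begin{equation}\label{eq:nondeg}
\sum_{i \in J} a_i \neq 0 \text{ for every non-empty } J \text{ on which } i \mapsto x_i \text{ is constant},
\end{equation}
since otherwise the coordinates in $J$ could vary together. For algebraic coefficients, the converse holds by \cite[Proposition~2.7]{Fowler26b}. The bounds in Theorems~\ref{thm:main}--\ref{thm:exact} are non-decreasing in $n$. In proving them, we may therefore merge equal coordinates and assume that the $x_i$ are distinct and the $a_i$ are non-zero.

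In this situation, with $V$ defined over $F$, put
\[ G = \Gal(F L_{x_1} \cdots L_{x_n} / F), \qquad x_0 = 1, \qquad v_i = (\sigma x_i^m)_{\sigma \in G} \in \C^G. \]
Applying $G$ to \eqref{eq:V} shows that $v_1$ lies in the span of $v_0, v_2, \ldots, v_n$. So there is a set $I \subset \{0, \ldots, n\}$ such that
\begin{equation}\label{eq:circuit}
1 \in I \text{ and } (v_i)_{i \in I} \text{ is minimally linearly dependent over } \C.
\end{equation}

\section{Large conjugates of singular moduli}\label{sec:large}

We show that a singular modulus is often much larger, after conjugation, than all the members of a prescribed set of other singular moduli. A maximum over the empty set is taken to be $0$.

\begin{prop}\label{prop:large}
There is an effective absolute constant $C \geq 5$ with the following property. Let $x$ be a singular modulus of discriminant $\Delta$, and let $n \geq 1$ satisfy $\abs{\Delta} \geq \max\{C, n^3\}$. Let $\Y$ be a set of singular moduli $y \neq x$ with $\abs{\Delta_y} \leq \abs{\Delta}$, at most $n$ of which have $\Delta_y \neq \Delta$. Put
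\[ \psi(g) = \max\Bigl\{0, \ \log^+\abs{gx} - \max_{y \in \Y} \log^+\abs{gy}\Bigr\}. \]
Then, for every $z \geq C(1 + \#\Y)^4$,
\[ \int \psi(g) \, dg \gg \frac{\abs{\Delta}^{1/2}}{s_n(\Delta) \cl(\Delta)} \Pi_\Delta(z). \]
\end{prop}

The proof occupies this section, and $C$ is taken sufficiently large throughout. Let $f$ be the conductor of $x$, and put $s = s_n(\Delta)$ and $X = \abs{\Delta}^{1/40}$. Define
\[ \Omega = \{ g \in \Gal(\alg/\Q) : a(gx) \leq X \text{ and } a(gx) \text{ has no prime factor} \leq z \}. \]
This is a union of cosets of $\Gal(\alg/L_x)$, and $t(gx) \geq \abs{\Delta}^{1/2}/2X$ on it. Equip $\Omega$ with the measure $d\mu = t(gx)\,dg$. We call $g \in \Omega$ \textit{bad for} $y \in \Y$ if
\[ t(gy) > \Bigl(1 - \frac{1}{2s}\Bigr) t(gx). \]
In that case $t(gy) > t(gx)/2$. Since $\abs{\Delta_y} \leq \abs{\Delta}$, we then also have
\begin{equation}\label{eq:bad}
a(gy) < 2a(gx).
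\end{equation}
We will split $\Y$ into three parts, and show that the bad elements for each part have measure at most $\mu(\Omega)/4$.

\subsection{The total mass}

\begin{lem}\label{lem:mass}
We have
\[ \mu(\Omega) \gg \frac{\abs{\Delta}^{1/2}}{\cl(\Delta)} \Pi_\Delta(z) \gg \frac{\log\abs{\Delta}}{(\log z)^2}. \]
\end{lem}

\begin{proof}
For odd $a$, let $\rho(a)$ count the classes $b \bmod a$ with $b^2 \equiv \Delta \bmod a$ and $\gcd(a, b, (b^2 - \Delta)/a) = 1$. This function is multiplicative. As $4X^2 < \abs{\Delta}$, exactly $\rho(a)$ reduced primitive forms have a given odd first coefficient $a \leq X$. So
\[ \mu(\Omega) = \frac{\abs{\Delta}^{1/2}}{2\cl(\Delta)} \sum_{a} \frac{\rho(a)}{a}, \]
where $a \leq X$ runs over the integers with no prime factor $\leq z$.

Let $p$ be an odd prime. If $p \nmid f$, put $p^* = p$; then $\rho(p^*) = 1 + \chi_\Delta(p)$. If $p \mid f$, put $p^* = p^2$; then $\rho(p^*)$ counts the $b' \bmod p$ with $b'^2 \not\equiv \Delta/p^2$, and so lies between $p - 2$ and $p$. In both cases,
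\[ \theta_p := \frac{\rho(p^*)}{p^*} = \frac{1 + \chi_\Delta(p)}{p} + O(p^{-2}) \quad \text{and} \quad \theta_p \leq \frac{2}{p}. \]
By Mertens' theorem, $\prod_{z < p \leq X^{1/10}} (1 + \theta_p) \gg \Pi_\Delta(z)$. This product is the sum of $\rho(a)/a$ over the products $a$ of distinct $p^*$ with $z < p \leq X^{1/10}$. With these weights, the mean of $\log a$ is at most
\[ \sum_{z < p \leq X^{1/10}} \theta_p \log p^* \leq 4 \sum_{p \leq X^{1/10}} \frac{\log p}{p} \leq \frac{1}{2} \log X. \]
So the terms with $a \leq X$ make up at least half of the sum. This proves the first inequality, and the second is \eqref{eq:Pi}.
\end{proof}

\subsection{Nearly disjoint ring class fields}

Call $y \in \Y$ \textit{distant} if $\Delta_y \neq \Delta$ and $[L_x \cap L_y : \Q] \leq 32X^4$.

\begin{lem}\label{lem:distant}
The elements which are bad for some distant $y$ have measure at most $\mu(\Omega)/4$.
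\end{lem}

\begin{proof}
Let $y$ be distant and let $\mathcal{C} \subset \Omega$ be a coset of $\Gal(\alg/L_x)$. This group surjects onto $\Gal(L_y/L_x \cap L_y)$. So the mean of $t(gy)$ over $\mathcal{C}$ equals its mean over a coset of $\Gal(\alg/L_x \cap L_y)$, which is $O(X^4 \log\abs{\Delta})$ by Proposition~\ref{prop:height}. By Markov's inequality, the proportion of $\mathcal{C}$ which is bad for $y$ is
\[ \ll X^5 \abs{\Delta}^{-1/2} \log\abs{\Delta} = \abs{\Delta}^{-3/8} \log\abs{\Delta}. \]
It is thus at most $1/4n$, because $n \leq \abs{\Delta}^{1/3}$. There are at most $n$ distant $y$, and $t(gx)$ is constant on $\mathcal{C}$. Summing over $y$ and $\mathcal{C}$ gives the result.
\end{proof}

\subsection{Isogenous singular moduli}

Suppose that $y \in \Y$ is not distant. By Proposition~\ref{prop:intersect}, we have $K_y = K_x$. Moreover, the discriminant $\Delta_0$ whose conductor is the greatest common divisor of those of $x$ and $y$ satisfies $\abs{\Delta_0} > 16X^4$.

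Let $E/\alg$ be an elliptic curve with $j(E) = x$. Choose a finite subgroup $H \subset E$ of least order with $j(E/H) = y$. Then $H$ is cyclic, of order $q = q(y) > 1$. For $\alpha \mid q$, let $y_\alpha$ be the $j$-invariant of the quotient of $E$ by the subgroup of $H$ of order $\alpha$.

\begin{lem}\label{lem:isogeny}
Suppose that $g$ is bad for $y$, and let $\tau$ be the reduced point of $gx$. Then $q \leq \abs{\Delta}$, and there are integers $\alpha, \delta > 0$ and $\beta$ with $\alpha\delta = q$ and $\gcd(\alpha,\beta,\delta) = 1$ such that
\[ gy = j\Bigl(\frac{\alpha\tau + \beta}{\delta}\Bigr), \qquad gy_\alpha = j(\alpha\tau), \qquad t(gy) = \frac{\alpha}{\delta} t(gx). \]
In particular, $\alpha/\delta > 1 - 1/2s \geq 1/2$.
\end{lem}

\begin{proof}
The lattice $\Lambda = \Z\tau + \Z$ contains the order of discriminant $\Delta$ with index $a(gx)$. That order has index $(\Delta/\Delta_0)^{1/2}$ in the order of discriminant $\Delta_0$. The analogous statements hold for $gy$. Composing the resulting isogenies and their duals, and using \eqref{eq:bad}, we find that
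\[ q \leq a(gx)\, a(gy) \frac{\Delta}{\Delta_0} \leq \frac{\abs{\Delta}}{8X^2} \leq \frac{t(gx)^2}{2}. \]

Identify $gE$ with $\C/\Lambda$ and write $gH = \Lambda'/\Lambda$. Since this group is cyclic of order $q$, we have $\Lambda' = \alpha^{-1}(\Z\tau' + \Z)$, where $\tau' = (\alpha\tau + \beta)/\delta$ for some $\alpha, \beta, \delta$ as in the statement. Its subgroup of order $\alpha$ is generated by $1/\alpha$, so $gy_\alpha = j(\alpha\tau)$. Finally,
\[ \frac{1}{\im \tau'} \leq \frac{q}{t(gx)} \leq \frac{t(gx)}{2} < t(gy), \]
and so $t(gy) = \im \tau'$ by \eqref{eq:reduced}.
\end{proof}

\begin{lem}\label{lem:long}
The elements which are bad for some non-distant $y$ with $q(y) > z$ have measure at most $\mu(\Omega)/4$.
\end{lem}

\begin{proof}
If $g$ is bad for $y$, then Lemma~\ref{lem:isogeny} gives a divisor $\alpha > (q/2)^{1/2}$ of $q$ with $t(gx) \leq t(gy_\alpha)/\alpha$. The discriminant of $y_\alpha$ has absolute value at most $\alpha^2\abs{\Delta} \leq \abs{\Delta}^3$. By Proposition~\ref{prop:height} and the divisor bound, the elements which are bad for $y$ therefore have measure at most
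\[ \sum_{\substack{\alpha \mid q \\ \alpha^2 > q/2}} \frac{1}{\alpha} \int t(gy_\alpha) \, dg \ll q^{-1/3} \log\abs{\Delta}. \]
As $\#\Y \leq (z/C)^{1/4}$, the total is $O(C^{-1/4} z^{-1/12} \log\abs{\Delta})$. For large $C$, this is at most $\mu(\Omega)/4$ by Lemma~\ref{lem:mass}.
\end{proof}

\begin{lem}\label{lem:short}
The elements which are bad for some non-distant $y$ with $q(y) \leq z$ have measure at most $\mu(\Omega)/4$.
\end{lem}

\begin{proof}
Let $g$ be bad for such a $y$, and keep the notation of Lemma~\ref{lem:isogeny}. Let $Q = (a,b,c)$ be the reduced form of $gx$. Since $g \in \Omega$ and $q \leq z$, we have $\gcd(a,q) = 1$. The point $(\alpha\tau + \beta)/\delta$ is a root of
\[ Q(\delta T - \beta, \alpha) = a\delta^2 T^2 + (b\alpha - 2a\beta)\delta T + (a\beta^2 - b\alpha\beta + c\alpha^2), \]
which has discriminant $q^2\Delta$. Let $\kappa$ be the content of this polynomial. The substitution is invertible modulo every prime not dividing $q$, so all prime factors of $\kappa$ divide $q$. Hence $\kappa \mid \delta^2$. By the remark after \eqref{eq:reduced}, we have $a(gy) = a\delta^2/\kappa$. So \eqref{eq:bad} forces $\kappa = \delta^2$, and therefore
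\[ \Delta_y = (\alpha/\delta)^2 \Delta. \]

A prime dividing both $\alpha$ and $\delta$ would divide $\kappa$ but not $a\beta^2$. The constant term above rules this out, so $\gcd(\alpha, \delta) = 1$. It follows that $\alpha$ and $\delta$ depend only on $y$, and that $\delta \mid f$. Since $\abs{\Delta_y} \leq \abs{\Delta}$ and $q > 1$, we also have $\alpha < \delta$. In particular $\Delta_y \neq \Delta$, so at most $n$ elements $y$ need be considered.

From $1 - 1/2s < \alpha/\delta \leq 1 - 1/\delta$ we get $\delta > s$. By the definition of $s$, this means that $\delta > B(n)$. Hence $\alpha > B(n)/2$, and so $\varphi(\alpha) > 4n$.

The point $\alpha\tau$ is a root of the primitive form $(a, b\alpha, c\alpha^2)$. Thus $y_\alpha$ has discriminant $\alpha^2\Delta$, and $[L_x(y_\alpha) : L_x] \geq \varphi(\alpha) > 4n$ by \eqref{eq:cnf}. On a coset $\mathcal{C} \subset \Omega$ of $\Gal(\alg/L_x)$, the point $\tau$ is constant. The condition $gy_\alpha = j(\alpha\tau)$ therefore holds on a proportion less than $1/4n$ of $\mathcal{C}$. Now sum over $y$ and $\mathcal{C}$.
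\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
By Lemmas~\ref{lem:distant}, \ref{lem:long}, and \ref{lem:short}, the $g \in \Omega$ which are bad for no $y$ have measure at least $\mu(\Omega)/4$. For these $g$, \eqref{eq:j} gives
\[ \psi(g) \geq \frac{\pi t(gx)}{s} - O(1) \geq \frac{t(gx)}{s}, \]
because $t(gx)/s \geq \abs{\Delta}^{1/2}/(2XB(n)) \gg \abs{\Delta}^{1/8}$. So $\int \psi(g)\,dg \geq \mu(\Omega)/4s$, and Lemma~\ref{lem:mass} completes the proof.
\end{proof}

\section{Uniform Andr\'e--Oort}\label{sec:unif}

\subsection{Minimal linear dependencies}

Let $x_1, \ldots, x_n$ be distinct singular moduli satisfying \eqref{eq:V}, with $a_i \in F^\times$ and $b \in F$. Assume that $\abs{\Delta_1}$ is maximal, and write
\[ \Delta = \Delta_1, \quad s = s_n(\Delta), \quad N = [F(x_1):F], \quad z = C(n+N)^4. \]

\begin{prop}\label{prop:key}
If $\abs{\Delta} \geq \max\{C, n^3\}$, then
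\[ N \frac{\abs{\Delta}^{1/2}}{\cl(\Delta)} \Pi_\Delta(z) \ll s n^2 \log\abs{\Delta}. \]
\end{prop}

\begin{proof}
Take $G$ and $I$ as in \eqref{eq:circuit}. Note that $\# I \geq 2$, since $x_1 \neq 0$. The matrix $(\sigma x_i^m)_{\sigma \in G, i \in I}$ has rank $\# I - 1 \leq n$. Choose $R \subset G$ indexing a basis of its rows, and let $A_i$, for $i \in I$, be the signed maximal minors formed from these rows. The $A_i$ are algebraic integers, and
\begin{equation}\label{eq:cramer}
\sum_{i \in I} A_i \, \sigma x_i^m = 0 \quad \text{for all } \sigma \in G.
\end{equation}
They are all non-zero, by the minimality of $I$. Expanding the minors gives
\begin{equation}\label{eq:minors}
\log \max_i \abs{gA_i} \leq \log n! + m \sum_{\sigma \in R} \sum_{i=1}^n \log^+\abs{g\sigma x_i}
\end{equation}
for every $g \in \Gal(\alg/\Q)$.

Let $\sigma_1 x_1, \ldots, \sigma_N x_1$, with $\sigma_\nu \in G$, be the conjugates of $x_1$ over $F$. For each $\nu$, let $\psi_\nu$ be the function in Proposition~\ref{prop:large} attached to
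\[ x = \sigma_\nu x_1 \quad \text{and} \quad \Y = \{\sigma_\nu x_2, \ldots, \sigma_\nu x_n\} \cup \{\sigma_\lambda x_1 : \lambda \neq \nu\}. \]
If $\psi_\nu(g) > 0$, then $\abs{g\sigma_\nu x_1} > \abs{g\sigma_\lambda x_1}$ for all $\lambda \neq \nu$. So, for a given $g$, this happens for at most one $\nu$. For that $\nu$, apply $g$ to \eqref{eq:cramer} with $\sigma = \sigma_\nu$. This gives
\[ \abs{gA_1} e^{m\psi_\nu(g)} \leq n \max_i \abs{gA_i}. \]
Hence, for every $g$,
\[ m \sum_{\nu=1}^N \psi_\nu(g) \leq \log n + \log\max_i \abs{gA_i} - \log\abs{gA_1}. \]
We integrate this inequality. By \eqref{eq:height}, \eqref{eq:minors}, and Proposition~\ref{prop:height}, the right-hand side contributes $O(mn^2 \log\abs{\Delta})$. Proposition~\ref{prop:large} bounds each term on the left from below, and the factor $m$ cancels.
\end{proof}

\subsection{Bounds for degrees and discriminants}

By Section~\ref{sec:specials}, we may keep the setting above. If $\abs{\Delta} < \max\{C, n^3\}$, then $\abs{\Delta}^{1/2} \ll n^{3/2}$ and $N \leq \abs{\Delta}^{2/3} \ll n^2$, so Theorems~\ref{thm:main} and \ref{thm:degree} hold. We may thus assume that Proposition~\ref{prop:key} applies.

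\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Proposition~\ref{prop:key} and \eqref{eq:Pi} give
\[ N \ll sn^2(\log z)^2 \ll sn^2 (\log(n+N))^2. \]
Since $s \ll n^2$, this implies $N \ll n^5$. Hence $\log z \ll \log 2n$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $N \geq \cl(\Delta)/d$, so Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:disc}
\abs{\Delta}^{1/2} \Pi_\Delta(z) \ll sn^2 d \log\abs{\Delta}.
\end{equation}
As $\Pi_\Delta(z) \geq 1$, it follows that $\log\abs{\Delta} \ll \log 2nd$. Put $z' = \max\{z, \log\abs{\Delta}\}$. We have just seen that $\log z \ll \log 2n$, so $\log z' \ll \log(2n\log 3d)$. By \eqref{eq:short} and Mertens' theorem,
\[ \Pi_\Delta(z) \geq \Pi_\Delta(z') \gg \frac{\log\abs{\Delta}}{\log z'}. \]
Substituting this in \eqref{eq:disc} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:roots}]
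By \cite[Proposition~6.1]{Fowler26b}, the degree of $x_1$ over $\Q^\mathrm{ab}$ is $\cl(\Delta)$ divided by the order of the $2$-torsion of the class group. So $N \gg_\epsilon \abs{\Delta}^{1/2 - \epsilon}/d$, and Theorem~\ref{thm:degree} gives the result.
\end{proof}

\section{The optimal bound for large exponents}\label{sec:exact}

We first show that, for large $m$, the $m$th powers of singular moduli of large discriminant behave like independent variables in our determinants. Theorem~\ref{thm:exact} then becomes a problem in linear algebra.

\subsection{Powers of modular functions}

Let $J_i(\tau) = j(\gamma_i\tau)$, for $1 \leq i \leq k$ and $\gamma_i \in \mathrm{GL}_2^+(\Q)$, be distinct functions. Choose $M \geq 3$ such that $\Gamma(M)$ lies in each of the groups $\Gamma_i = \gamma_i^{-1}\SL\gamma_i$. These groups have equal covolume, so the $J_i$ all have the same degree $\nu$ on the modular curve $X(M)$. As $\Gamma(M)$ is torsion-free, each $J_i$ has $\nu/3$ zeros on $X(M)$, all of order $3$.

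\begin{lem}\label{lem:zeros}
One of the $J_i$ has at least $\nu/(3\sqrt{k})$ zeros on $X(M)$ at which none of the others vanishes.
\end{lem}

\begin{proof}
Let $\Lambda_i = \Z^2\gamma_i \subset \Q^2$. Then $J_i(\tau)$ is the $j$-invariant of the image of $\Lambda_i$ under $(u,v) \mapsto u\tau + v$. No two $\Lambda_i$ are homothetic, so any two give different vertices in the Bruhat--Tits tree of some prime.

We select an index as follows, starting with all $k$ indices. While at least two remain, choose a prime $p$ at which their vertices are not all equal. These vertices span a finite tree with at least two leaves, so some leaf is the vertex of at most half of the remaining indices. Keep only the indices at that leaf, and let $\ell_p$ be the unique edge of the finite tree at it. The process uses at most $\log_2 k$ primes, all different, and leaves one index, say $1$. For each $i \neq 1$, there is a chosen prime $p$ at which the path from $\Lambda_1$ to $\Lambda_i$ begins with $\ell_p$.

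The zeros of $J_1$ in $\h$ form a single orbit $\Gamma_1\tau_0$. Use $\tau_0$ to identify $\Q^2$ with $\Q(\omega)$ and $\Lambda_1$ with $\Z[\omega]$, where $\omega = e^{2\pi i/3}$. For $\gamma \in \Gamma_1$, we have $J_i(\gamma\tau_0) = 0$ precisely when $\Lambda_i\gamma$ is stable under $\omega$. In that case $\omega$ fixes the path from $\Lambda_1$ to $\Lambda_i\gamma$ in every tree. If $i \neq 1$, then $\omega$ therefore fixes $\ell_p\gamma$ for some chosen $p$.

The edges at $\Lambda_1$ correspond to the $p+1$ lines in $\Lambda_1/p\Lambda_1$. The number fixed by $\omega$ is $1 + \chi_{-3}(p) \leq (p+1)/4$. Let $\gamma$ be uniformly distributed in a sufficiently large congruence quotient of $\Gamma_1$. Then $\gamma\tau_0$ is uniformly distributed among the zeros of $J_1$ on $X(M)$. The edges $\ell_p\gamma$ are uniform and independent, because $\Gamma_1$ surjects onto the product of the groups $\mathrm{SL}(\Lambda_1/p\Lambda_1)$. So, with probability at least $(3/4)^{\log_2 k} \geq k^{-1/2}$, none of them is fixed by $\omega$.
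\end{proof}

We use the theorem of Brownawell and Masser \cite{BrownawellMasser86} and Voloch \cite{Voloch85} in the following form. Let $S$ be a finite set of points on a smooth projective complex curve of genus $\mathfrak{g}$, with $2\mathfrak{g} - 2 + \# S \geq 0$. Let $u_1, \ldots, u_r$ be rational functions with no zeros or poles outside $S$. If their sum vanishes and no non-empty proper sub-sum does, then
\begin{equation}\label{eq:BM}
\deg(u_1/u_2) \leq \binom{r}{2} (2\mathfrak{g} - 2 + \# S).
\end{equation}

\begin{prop}\label{prop:fermat}
Let $P \in \C[T_1, \ldots, T_k]$ be a non-zero polynomial with at most $w$ terms. If $m > w^2 k^{3/2}/4$, then $P(J_1^m, \ldots, J_k^m) \neq 0$.
\end{prop}

\begin{proof}
Otherwise, take a minimal vanishing sub-sum $u_1 + \ldots + u_r$ of the terms, so that $2 \leq r \leq w$. Let $S$ consist of the cusps of $X(M)$ and the zeros of the $J_i$. The genus formula gives
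\[ 2\mathfrak{g} - 2 + \# S \leq \frac{\nu}{6} + \frac{k\nu}{3} \leq \frac{k\nu}{2}. \]
So $\deg(u_1/u_2) \leq w^2 k\nu/4$ by \eqref{eq:BM}.

On the other hand, $u_1/u_2$ is a constant multiple of $\prod_i J_i^{me_i}$, with integers $e_i$ not all zero. Apply Lemma~\ref{lem:zeros} to the $J_i$ with $e_i \neq 0$. It gives at least $\nu/(3\sqrt{k})$ points which are all zeros, or all poles, of $u_1/u_2$, each of order at least $3m$. So $\deg(u_1/u_2) \geq m\nu/\sqrt{k}$, contrary to the hypothesis on $m$.
\end{proof}

\begin{prop}\label{prop:generic}
Let $P \in \Z[T_1, \ldots, T_k]$ have at most $w$ terms, and let $m > w^2k^{3/2}/4$. There is an effective constant $c(P,m)$ with the following property. Let $y_1, \ldots, y_k$ be distinct singular moduli with $P(y_1^m, \ldots, y_k^m) = 0$. Then this equation remains true when the arguments $y_i^m$ with $\abs{\Delta_{y_i}} > c(P,m)$ are replaced by arbitrary complex numbers.
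\end{prop}

\begin{proof}
We may assume that $P$ is non-constant. The point $(y_1, \ldots, y_k)$ lies on a maximal special subvariety of the hypersurface $P(X_1^m, \ldots, X_k^m) = 0$. Let $c(P,m)$ be the bound for its constant coordinates from Theorem~\ref{thm:AO}.

Within each block of non-constant coordinates, the parametrising functions are distinct, because the $y_i$ are. Fix the values of all arguments of $P$ outside the first block. By Proposition~\ref{prop:fermat}, the resulting polynomial in the variables of that block is zero. So these variables may be given arbitrary values. Treating the other blocks in turn in the same way, we see that all the non-constant coordinates may be replaced by independent variables.
\end{proof}

\subsection{Linear dependencies among independent variables}

The last step of the next proof is the usual argument for the uncertainty inequality between support and rank, cf.~\cite{Meshulam92}.

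\begin{lem}\label{lem:rank}
Let $\pi_1, \ldots, \pi_e \colon G \to \Y$ be surjections of finite sets such that $\pi_1(\sigma), \ldots, \pi_e(\sigma)$ are distinct for each $\sigma \in G$. Let $U \subset \C^G$ be a subspace of dimension $u$. Suppose that, for every $T \in \C^\Y$, the vectors $T \circ \pi_1, \ldots, T \circ \pi_e$ are linearly dependent modulo $U$. Then $\#\Y \leq (e+u)^2/4$.
\end{lem}

\begin{proof}
Let $N = \#\Y$. For $\lambda \in \C^e$, let $A(\lambda)$ be the matrix of the linear map $T \mapsto \sum_i \lambda_i \, T \circ \pi_i$. By hypothesis, the algebraic set
\[ \{ ([\lambda], T) \in \PP^{e-1} \times \C^\Y : A(\lambda)T \in U \} \]
surjects onto $\C^\Y$. So it has an irreducible component $W$ of dimension at least $N$. Let $Z \subset \PP^{e-1}$ be the closure of the image of $W$, and put $r = \dim Z$.

The non-empty fibres of $W \to Z$ have dimension at least $N - r$. The fibre over $[\lambda]$ lies in $A(\lambda)^{-1}(U)$, which has dimension at most $N - \rank A(\lambda) + u$. Hence
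\[ \rank A(\lambda) \leq u + r \]
on the image of $W$. This is a closed condition, so it holds on all of $Z$.

Since $Z$ is projective of dimension $r$, it contains a point $[\lambda]$ with $r$ coordinates equal to zero. Each row of $A(\lambda)$ then has at most $e - r$ non-zero entries. No column of $A(\lambda)$ is zero, because the $\pi_i$ are surjective and take distinct values. The supports of the rows in a row basis must therefore cover all $N$ columns. Thus
\[ N \leq (e-r)(u+r) \leq (e+u)^2/4. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By symmetry it suffices to treat $x_1$. Reduce as in Section~\ref{sec:specials}, and take $G$ and $I$ as in \eqref{eq:circuit}. Every minor of size $\# I$ of the matrix $(\sigma x_i^m)_{\sigma \in G, i \in I}$ vanishes. Such a minor has the form $P(y_1^m, \ldots, y_k^m)$, where $y_1, \ldots, y_k$ are the distinct singular moduli occurring in it.

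Here $k \leq n(n+1)$, and $P$ has integer coefficients and at most $(n+1)!$ terms. For a given $n$, the possible $P$ form a finite explicit list. The hypothesis on $m$ implies that $m > ((n+1)!)^2 (n+1)^3$, so Proposition~\ref{prop:generic} applies to each of them. Let $c(m,n)$ be the largest of the constants $c(P,m)$, and suppose that $\abs{\Delta_1} > c(m,n)$.

Let $\Y$ be the $G$-orbit of $x_1$ and let $I_1 = \{i \in I \setminus \{0\} : x_i \in \Y\}$. For $i \in I_1$, define $\pi_i(\sigma) = \sigma x_i$. The vectors $v_i$ with $i \in I \setminus I_1$ involve no element of $\Y$. They are linearly independent by the minimality of $I$; let $U$ be their span.

By Proposition~\ref{prop:generic}, all the minors still vanish when each $y^m$ with $y \in \Y$ is replaced by an arbitrary number $T(y)$. So the vectors $T \circ \pi_i$ are linearly dependent modulo $U$ for every $T \in \C^\Y$. Lemma~\ref{lem:rank} gives
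\[ [F(x_1):F] = \#\Y \leq \frac{(\# I)^2}{4} \leq \frac{(n+1)^2}{4}. \]
The final assertion follows from $\cl(\Delta_i) \leq d\,[F(x_i):F]$ and $\cl(\Delta_i) \leq \abs{\Delta_i}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Our examples come from expanding a trace in a normal basis.

\begin{lem}\label{lem:example}
Let $y$ be a dominant singular modulus with $\abs{\Delta_y} \geq 15$, and let $F \supset K_y$ be a number field. Let $x$ be a singular modulus with $\Delta_x \neq \Delta_y$. Put $k = [F(y):F]$ and $e = [F(x,y):F(y)]$. If $n \geq e + k - 1$, then for every $m$ some hypersurface \eqref{eq:V} over $F$ has an isolated special point with $x_1 = x$, all of whose coordinates are conjugates of $x$ or $y$.
\end{lem}

\begin{proof}
By \eqref{eq:j}, every conjugate $y' \neq y$ satisfies $\abs{y} > \abs{\Delta_y}^{2/3}\abs{y'} \geq k\abs{y'}$. So the matrix $(\sigma\eta^{-1} y^m)$, indexed by $\sigma, \eta \in \Gal(F(y)/F)$, is strictly diagonally dominant and hence invertible. The numbers $\sigma y^m$ thus form a basis of $F(y)$ over $F$.

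Let $x^{(1)} = x, x^{(2)}, \ldots, x^{(e)}$ be the conjugates of $x$ over $F(y)$. The sum of their $m$th powers equals $\sum_\sigma c_\sigma \, \sigma y^m$ for some $c_\sigma \in F$. Therefore
\[ \sum_{i=1}^e (x^{(i)})^m - \sum_{\sigma \neq 1} (c_\sigma - c_1)\, \sigma y^m = c_1 \sum_\sigma \sigma y^m \in F. \]
The left-hand side has at most $e + k - 1$ terms. Delete those with coefficient zero, and split $x^m$ into equal parts so that there are exactly $n$ terms. The resulting special point satisfies \eqref{eq:nondeg}, so it is isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
Let $e = \lceil (n+1)/2 \rceil$ and $k = \lfloor (n+1)/2 \rfloor$. Then $e + k - 1 = n$ and $ek = \lfloor (n+1)^2/4 \rfloor$. Infinitely many imaginary quadratic fields have an ideal class of order $2ek$, see \cite{Yamamoto70}. Choose two, with discriminants $D, D'$ such that $\abs{D} > \abs{D'} \geq 15$, and let $x, y$ be the corresponding dominant singular moduli.

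There is a square of order $ek$ in $\Gal(L_x/K_x)$ and a square of order $k$ in $\Gal(L_y/K_y)$. Both act trivially on $L_x \cap L_y$, by Proposition~\ref{prop:intersect}. So they extend to a single automorphism of $L_xL_y$, of order $ek$. Let $F$ be its fixed field. Then
\[ [F(x):F] = ek, \qquad [F(y):F] = k, \qquad [F(x,y):F(y)] = e, \]
and Lemma~\ref{lem:example} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
Let $T = \max\{n,d\}$. If $T$ is bounded, the point $(1728, \ldots, 1728)$ on $\sum_i x_i^m = 1728^m n$ suffices. So assume that $T$ is large.

The Chinese remainder theorem gives a negative discriminant, of absolute value at most $4 \cdot 4^{(\log T)/4} \leq T^{1/2}$, whose Kronecker symbol is $-1$ at every prime $p \leq (\log T)/4$. The associated fundamental discriminant $D$ has the same properties, and in particular $\abs{D} \geq 19$. By Proposition~\ref{prop:euler}, we have $L(1,\chi_D) \ll 1/\log\log T$. Put $h_0 = 3\cl(D) \leq 3T^{1/3}$. For $i \geq 1$, \eqref{eq:cnf} gives
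\begin{equation}\label{eq:tower}
\cl(4^iD) = 2^{i-1}h_0 \quad \text{and} \quad \abs{4^iD}^{1/2} \gg \cl(4^iD) \log\log T.
\end{equation}

Let $e$ and $d_1$ be the largest powers of $2$ with $2e \leq n+1$ and $2d_1 \leq d$. Then $\max\{e, d_1\} > T/4 \geq h_0$. Take $i \geq 1$ maximal with $2^{i-1}h_0 \leq ed_1$. Since $\min\{e,d_1\} h_0 \leq ed_1$, the number $\min\{e,d_1\}$ divides $2^{i-1}$. We can therefore write $\cl(4^iD) = kd_2$ with integers $k \leq e$ and $d_2 \leq d_1$.

Let $y$ be the dominant singular modulus of discriminant $4^iD$, and let $F$ be the fixed field of a subgroup of order $k$ of $\Gal(L_y/K_y)$. Then $[F:\Q] = 2d_2 \leq d$ and $F(y) = L_y$. Let $x$ be the dominant singular modulus of discriminant $e^2 4^i D$. It has degree $e$ over $L_y$.

If $e > 1$, apply Lemma~\ref{lem:example}, noting that $e + k - 1 \leq n$. If $e = 1$, then $x = y \in F$, and we take the point $(x, \ldots, x)$ on $\sum_i x_i^m = nx^m$. In both cases, $x$ is the first coordinate of an isolated special point of a hypersurface defined over $F$. Finally,
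\[ \cl(\Delta_x) = e \cl(4^iD) > e^2 d_1/2 \gg n^2 d, \]
and the result follows from \eqref{eq:tower}.
\end{proof}

\end{document}
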